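\documentclass[10pt,aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ord}{{\cal O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Feff}{\bm{\mathcal F}_{\rm eff}}
\newcommand{\thm}[1]{\par\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\em #1}}\par\medskip}

\begin{document}

\title{Effective Action of Rapidly Driven Systems to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a particle in arbitrary static and rapidly oscillating
potentials in any number of dimensions. Every order of the strong-drive
high-frequency expansion of its effective action is obtained in closed
form, as a finite sum over trees with explicit rational coefficients.
The effective Lagrangian, previously known through $\Ord(1/\omega^6)$, is
derived through $\Ord(1/\omega^{10})$ as a function of position and
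velocity, and a bound on the error of the resulting trajectories is
proved. The static part of the expansion is shown to converge to a
potential which determines the periodic orbits and their transition
curves exactly, whether or not the drive vanishes at the equilibrium.
As applications we find two new terms of the transition curve of the
horizontally driven pendulum, and the next-to-leading Lagrangian for a
curved configuration space.
\end{abstract}

\maketitle

\section{Introduction}

A rapidly oscillating force changes the slow motion of a particle and
can stabilize an otherwise unstable equilibrium \cite{Kapitza}, which is
the operating principle of the ion traps \cite{Paul}. The slow motion is
described by a time-independent effective theory, given by a series in
the inverse frequency. It is well known that an effective Hamiltonian
exists to any order \cite{Neishtadt}, and recursive algorithms for it are
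available \cite{CMS,MS,Venkatraman}. Explicit results for general
potentials are much scarcer. The first corrections at fixed drive
amplitude were found in \cite{Rahav,CoxLevi}. For a strong drive, whose
amplitude scales with the frequency, Penin and Su \cite{PS} obtained the
next-to-leading order (NLO) in three dimensions and the
next-to-next-to-leading order (NNLO) in one dimension. Beneke, K\"onig
and Link \cite{BKL} went one order further for a particular system, the
vertically driven pendulum, in terms of an energy-dependent potential.
To our knowledge the most advanced general result is the NNLO Lagrangian
of Besharat and Penin \cite{BP}, valid in any dimension. It was found by
computing the effective force, matching it to a general ansatz, and
absorbing the mismatch into a velocity-dependent change of coordinates.
The size of the force at that order makes the procedure hard to continue.

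Here we determine the effective action at every order by a closed
formula, Eq.~(\ref{tree}), which needs no matching. We then give the
Lagrangian explicitly two orders beyond \cite{BP}, for arbitrary
potentials and dimension, Eq.~(\ref{Leff}). The last of these orders
appears to be new even for the pendulum. We also prove that the static
part of the series converges, and extend the leading-order result of
\cite{BP} for a curved configuration space to the next order. The tools
we combine are not new. The averaged Lagrangian goes back to Whitham
\cite{Whitham} and was applied to the pendulum, with the fast harmonics
eliminated, in \cite{BKL}. Tree expansions are standard in field theory
and in averaging theory \cite{CMS,HLW}. The stationarity argument is the
$2n+1$ rule of variational perturbation theory \cite{Gonze}, and the
removal of accelerations follows the post-Newtonian practice \cite{DS}.

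\section{General formalism}
\label{sec:gen}

We use the dimensionless variables of \cite{BP}, where the frequency,
the mass and the size of the system are set to one. The equation of
motion in $d$ dimensions is
\begin{equation}
\ddot{\bm R}+\bm\partial\Phi(\bm R,t)=0\,,\qquad
\Phi(\bm R,t)=V_g(\bm R)+V_f(\bm R)\cos t\,,
\label{eom}
\end{equation}
with smooth potentials, $\bm g=\bm\partial V_g$ and
$\bm f=\bm\partial V_f$. The expansion parameter is the typical slow
velocity $v\sim1/\omega$. In the strong-drive regime $V_f=\Ord(v)$,
$V_g=\Ord(v^2)$, and each time derivative of a slow variable counts as
$\Ord(v)$. Until step 5 below all the series are formal. We write
$\simeq$ for the equality of Lagrangians up to a total time derivative.

The derivatives of a field $h=V_g,V_f,\bm g,\bm f$ at the point $\bm r$
are denoted by
\begin{equation}
h[x\,y\cdots z]=x_iy_j\cdots z_k\,
\partial_i\partial_j\cdots\partial_k h(\bm r)\,,\qquad h[1]=h(\bm r)\,,
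\end{equation}
and this notation is extended linearly to polynomials. Thus the vectors
inside square brackets are commuting symbols, {\it e.g.}
$\bm g[f^2]=f_if_j\partial_i\partial_j\bm g$. Outside the brackets two
boldface vectors form a scalar product. The construction consists of five
steps.

\medskip\noindent
{\bf 1.} {\it Separation of the modes.} We put
$\bm R=\bm r(t)+\bm\xi(t,\tau)|_{\tau=t}$, where $\bm\xi$ is
$2\pi$-periodic in $\tau$ and has zero average, $\av{\bm\xi}=0$. Let $D$,
or a dot, be the time derivative at fixed $\tau$, and let $\Pi$ subtract
from a function its average. Eq.~(\ref{eom}) is satisfied if
\begin{align}
&(\partial_\tau+D)^2\bm\xi+\Pi\,\bm\partial\Phi(\bm r+\bm\xi,\tau)=0\,,
\label{fast}\\
&\bm E\equiv\ddot{\bm r}+\av{\bm\partial\Phi(\bm r+\bm\xi,\tau)}=0\,.
\label{slow}
\end{align}
These are the variational equations, in $\bm\xi$ and in $\bm r$, of the
averaged Lagrangian
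\begin{equation}
{\cal A}(\bm r,\bm\xi)=\frac{\bm v^2}{2}
+\frac12\av{\big((\partial_\tau+D)\bm\xi\big)^2}
-\av{\Phi(\bm r+\bm\xi,\tau)}\,,\qquad \bm v=\dot{\bm r}\,.
\label{A}
\end{equation}
We solve Eq.~(\ref{fast}) for an {\it arbitrary} slow path, without using
Eq.~(\ref{slow}). Let $\bm\xi=\sum_{m\ge1}\bm\xi_m$ with
$\bm\xi_m=\Ord(v^m)$, and let $X_k$ be the part of
$\exp(\xi_1+\xi_2+\ldots)$ of order $k$. Thus $X_0=1$, $X_1=\xi_1$,
$X_2=\xi_2+\xi_1^2/2$, and so on. Then
\begin{equation}
-\partial_\tau^2\bm\xi_m=2\partial_\tau\dot{\bm\xi}_{m-1}
+\ddot{\bm\xi}_{m-2}
+\Pi\big(\bm g[X_{m-2}]+\bm f[X_{m-1}]\cos\tau\big)\,,
\label{rec}
\end{equation}
where $\bm\xi_0=\bm\xi_{-1}=0$ and $X_{-1}=0$. This fixes $\bm\xi$
uniquely as a function of $\tau,\bm r,\dot{\bm r},\ddot{\bm r},\ldots$.
Eliminating the higher derivatives from Eq.~(\ref{slow}) by iteration
gives $\ddot{\bm r}+\Feff(\bm r,\bm v)=0$, where $\Feff$ is the effective
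force of \cite{BP}.

\medskip\noindent
{\bf 2.} {\it The action to all orders.} Let $T$ be a finite unrooted
tree with $N_g$ vertices of type $g$ and $N_f$ vertices of type $f$, and
let $\Aut\,T$ be the group of its type-preserving automorphisms. To a
vertex with $k$ edges we assign the tensor of the $k$th derivatives of
$V_g$ or $V_f$. Contracting the indices along the edges gives a scalar
$T(\bm r)$. To each $f$-vertex we also assign a sign $\sigma=\pm1$, which
selects one of the two exponentials in $\cos\tau$. Cutting an edge $e$
splits the tree in two parts, of which we choose one. Let $n_e$ be the
sum of the signs in this part, and $D_e$ the time derivative acting on
its vertices only. Define
\begin{equation}
\Lambda=\frac{\bm v^2}{2}-\sum_T\frac{1}{2^{N_f}|\Aut\,T|}
{\sum_\sigma}'\,\prod_e\frac{1}{(n_e-iD_e)^2}\;T(\bm r)\,.
\label{tree}
\end{equation}
The first sum runs over non-isomorphic trees. The prime restricts the
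second one to the assignments with zero total sign and all $n_e\neq0$.
The denominators are expanded in $D_e$. Choosing the other part for an
edge replaces $(n_e,D_e)$ with $(-n_e,D-D_e)$ and changes $\Lambda$ by a
total derivative.

Let us compare the variation of $\Lambda$ with Eq.~(\ref{slow}). The
operator $G=-(\partial_\tau+D)^{-2}\Pi$ acts on the amplitude of
$e^{in\tau}$ as $(n-iD)^{-2}$ for $n\ne0$, and as zero for $n=0$. By
Eq.~(\ref{fast}) the force $\bm Y=\bm\partial\Phi(\bm r+\bm\xi,\tau)$
obeys
\begin{equation}
\bm Y=\sum_{k\ge0}\frac1{k!}\,\bm\partial\Phi\big[(GY)^k\big]\,.
\end{equation}
Iteration gives a sum over trees $T$ with a root $x$. The root carries
the free vector index, and each edge carries $G$ acting on the part away
from the root. If the $k$ branches at a vertex fall into classes of
$m_1,m_2,\ldots$ identical ones, they can be ordered in
$k!/\prod_jm_j!$ ways. By induction the weight of a rooted tree is
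therefore $1/|\Aut(T,x)|$, where $\Aut(T,x)$ is the subgroup fixing the
root. Averaging over $\tau$ selects the terms with zero total sign.

On the other hand, the variation of $T(\bm r)$ is a sum over its vertices
$x$, each in turn acted on by $\delta\bm r\,\bm\partial$. In the term with
a given $x$ we may choose, for every edge, the part which does not
contain $x$. Then no time derivative acts on $\delta\bm r$, and its
coefficient is the rooted tree just described. The same rooted tree
arises from $|\Aut\,T|/|\Aut(T,x)|$ vertices, so the weights agree as
well. Hence $\delta\Lambda\simeq-\bm E\,\delta\bm r$. Finally, zero total
sign requires an even $N_f$, and the terms with an odd number of time
derivatives cancel under $\sigma\to-\sigma$. We arrive at the following
theorem:

\thm{The slow equation of motion is, to all orders, the Euler--Lagrange
equation of the Lagrangian (\ref{tree}). For $n\geq2$ its $\Ord(v^{2n})$
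part is the finite sum
\begin{equation}
\Lambda^{(2n)}\simeq-\sum_{T}\sum_{\{k_e\}}C(T,k)\prod_eD_e^{k_e}\,T(\bm r)\,,
\qquad
C(T,k)=\frac{(-1)^{|k|/2}}{2^{N_f}|\Aut\,T|}
{\sum_\sigma}'\prod_e\frac{k_e+1}{n_e^{k_e+2}}\,,
\label{coef}
\end{equation}
over the integers $k_e\ge0$ with $|k|\equiv\sum_ek_e=2n-N_f-2N_g$. The
odd orders vanish.}

\noindent
Any coefficient can thus be found without computing the others. For
example, $(\bm f[f^2])^2$ is a tree with six vertices and eight
automorphisms. Its central edge has $|n_e|=1$ for 18 assignments and
$|n_e|=3$ for two. This gives $C=(18+2/9)/(2^6\cdot8)=41/1152$, as in
Eq.~(19) of \cite{BP}.

\medskip\noindent
{\bf 3.} {\it Summation of the trees of a given order.} The number of
trees grows quickly, but their sum has a compact form. Since ${\cal A}$
is stationary in $\bm\xi$, its value on the solution of Eq.~(\ref{fast})
has the variation $-\bm E\,\delta\bm r$, so that
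$\Lambda\simeq{\cal A}(\bm r,\bm\xi)$. Take $n\ge2$, put
$\bm\eta=\bm\xi_1+\ldots+\bm\xi_{n-1}$, and expand
${\cal A}(\bm r,\bm\eta)$ in $\bm\eta-\bm\xi=-\bm\xi_n+\Ord(v^{n+1})$. The
linear term is a total derivative. In the remaining terms each $D$ or
$\Phi$ costs at least one more power of $v$. Therefore
\begin{equation}
{\cal A}(\bm r,\bm\eta)\simeq{\cal A}(\bm r,\bm\xi)
+\tfrac12\av{(\partial_\tau\bm\xi_n)^2}+\Ord(v^{2n+1})\,.
\end{equation}
The only $\Ord(v^{2n})$ term in the kinetic part of
${\cal A}(\bm r,\bm\eta)$ is $\langle\dot{\bm\xi}_{n-1}^2\rangle/2$, and
we get
\begin{equation}
\Lambda^{(2n)}\simeq
\tfrac12\av{\dot{\bm\xi}_{n-1}^2-(\partial_\tau\bm\xi_n)^2}
-V_g[P_n]-V_f[Q_n]\,,\qquad
P_n=\av{X_{2n-2}}\,,\quad Q_n=\av{X_{2n-1}\cos\tau}\,,
\label{master}
\end{equation}
where all $\xi_m$ with $m\ge n$ are set to zero in $P_n$ and $Q_n$. The
$\Ord(v^{2n})$ action requires the fast motion through $\Ord(v^n)$ only,
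while the force of the same order requires it through $\Ord(v^{2n-1})$.

The first five terms of the solution of Eq.~(\ref{rec}) have the form
\begin{align}
\bm\xi_1&=\bm f\cos\tau\,,\qquad
\bm\xi_2=\bm a_1\sin\tau+\bm a_2\cos2\tau\,,\qquad
\bm\xi_3=\bm b_1\cos\tau+\bm b_2\sin2\tau+\bm b_3\cos3\tau\,,\nonumber\\
\bm\xi_4&=\bm c_1\sin\tau+\bm c_2\cos2\tau+\bm c_3\sin3\tau
+\bm c_4\cos4\tau\,,\nonumber\\
\bm\xi_5&=\bm e_1\cos\tau+\bm e_2\sin2\tau+\bm e_3\cos3\tau
+\bm e_4\sin4\tau+\bm e_5\cos5\tau\,.
\label{modes}
\end{align}
Projecting Eq.~(\ref{rec}) on each harmonic we find
\begin{align}
\bm a_1&=-2\dot{\bm f}\,,\qquad \bm a_2=\tfrac18\bm f[f]\,,\nonumber\\
\bm b_1&=-3\ddot{\bm f}+\bm b_0\,,\qquad
\bm b_0\equiv\bm g[f]+\bm f\big[\tfrac12a_2+\tfrac38f^2\big]\,,\nonumber\\
\bm b_2&=-\dot{\bm a}_2+\tfrac18\bm f[a_1]\,,\qquad
\bm b_3=\bm f\big[\tfrac1{18}a_2+\tfrac1{72}f^2\big]\,,\nonumber\\
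\bm c_1&=-2\dot{\bm b}_1+\ddot{\bm a}_1+\bm g[a_1]
+\bm f\big[\tfrac12b_2+\tfrac14fa_1\big]\,,\nonumber\\
4\bm c_2&=4\dot{\bm b}_2+\ddot{\bm a}_2+\bm g\big[a_2+\tfrac14f^2\big]
+\bm f\big[\tfrac12(b_1+b_3)+\tfrac12fa_2+\tfrac1{12}f^3\big]\,,\nonumber\\
9\bm c_3&=-6\dot{\bm b}_3+\bm f\big[\tfrac12b_2+\tfrac14fa_1\big]\,,\qquad
16\bm c_4=\bm f\big[\tfrac12b_3+\tfrac14fa_2+\tfrac1{48}f^3\big]\,.
\label{abc}
\end{align}
The amplitudes $\bm e_k$ are listed in Appendix~\ref{app:A}. The leading
order follows from Eq.~(\ref{tree}) and the higher ones from
Eq.~(\ref{master}). From now on we fix the total derivatives by taking
\begin{align}
\Lambda^{(2)}&=\tfrac12\bm v^2-V_2\,,\qquad
V_2\equiv V_g+\tfrac14\bm f^2\,,\nonumber\\
\Lambda^{(4)}&=-\tfrac34\dot{\bm f}^2-\bm a_2^2-\tfrac14V_g[f^2]
-\tfrac1{16}V_f[f^3]\,,\nonumber\\
\Lambda^{(6)}&=-\tfrac54\ddot{\bm f}^2-\tfrac32\dot{\bm f}\dot{\bm b}_0
+\tfrac14\big(\dot{\bm a}_2^2-\bm b_0^2-4\bm b_2^2-9\bm b_3^2\big)
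-V_g[P_3]-V_f[Q_3]\,,
\label{L246}\\
\Lambda^{(8)}&=\frac14\sum_{k=1}^3\dot{\bm b}_k^2
-\frac14\sum_{k=1}^4k^2\bm c_k^2-V_g[P_4]-V_f[Q_4]\,,
\label{L8}\\
\Lambda^{(10)}&=\frac14\sum_{k=1}^4\dot{\bm c}_k^2
-\frac14\sum_{k=1}^5k^2\bm e_k^2-V_g[P_5]-V_f[Q_5]\,.
\label{L10}
\end{align}
In $\Lambda^{(6)}$ the term $3\ddot{\bm f}\bm b_0/2$ has been integrated
by parts, so that only its first term contains the acceleration. The
polynomials are
\begin{align}
P_3&=\frac{a_1^2+a_2^2}{4}+\frac{f^2a_2}{8}+\frac{f^4}{64}\,,\qquad
Q_3=\frac{f(a_1^2+2a_2^2)}{16}+\frac{f^3a_2}{24}+\frac{f^5}{384}\,,
\nonumber\\
P_4&=\frac{b_1^2+b_2^2+b_3^2}{4}+\frac{f(a_1b_2+a_2b_1+a_2b_3)}{4}
-\frac{a_1^2a_2}{8}+\frac{f^3(3b_1+b_3)}{48}
+\frac{f^2(a_1^2+2a_2^2)}{32}+\frac{f^4a_2}{96}+\frac{f^6}{2304}\,,
\nonumber\\
Q_4&=\frac{f(3b_1^2+2b_2^2+2b_3^2+2b_1b_3)}{16}
+\frac{a_1^2(b_1-b_3)+a_2^2(2b_1+b_3)}{16}
+\frac{f^2(2a_1b_2+4a_2b_1+3a_2b_3)}{32}\nonumber\\
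&\quad+\frac{fa_2^3}{32}+\frac{5f^4(2b_1+b_3)}{768}
+\frac{f^3(2a_1^2+7a_2^2)}{384}+\frac{f^5a_2}{512}+\frac{f^7}{18432}\,,
\label{PQ}
\end{align}
and $P_5,Q_5$ are given in Appendix~\ref{app:A}. Each fraction is the
average of one monomial of $X_k$. For instance, the second term of $Q_4$
is $\av{\xi_3\xi_2^2\cos\tau}/2$.

\medskip\noindent
{\bf 4.} {\it Removal of the accelerations.} The expression $D^k\bm E$
equals $D^{k+2}\bm r$ plus terms which have lower derivatives or are of
higher order in $v$. We can therefore use $\bm E,D\bm E,\ldots$ as
independent variables in place of $D^2\bm r,D^3\bm r,\ldots$. Let a bar
denote setting these variables to zero, which amounts to the replacement
$D\to\bm v\bm\partial-\Feff\,\partial/\partial\bm v$. Every term of
$\Lambda-\bar\Lambda$ contains a factor $D^k\bm E$, and integration by
parts gives $\Lambda\simeq\bar\Lambda+\bm Z\bm E$. If the accelerations
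first appear at $\Ord(v^{2n})$, then $\bm Z=\Ord(v^{2n-2})$.

Now substitute $\bm r=\bm r'+\bm Z$, with $\bm Z$ evaluated on the path
$\bm r'$. The first variation of $\Lambda$ cancels $\bm Z\bm E$, and in
the new variable
\begin{equation}
\Lambda\;\to\;\bar\Lambda+\tfrac12\dot{\bm Z}^2-\tfrac12V_2[Z^2]
+\Ord(v^{4n})\,.
\label{shift}
\end{equation}
The accelerations have moved from $\Ord(v^{2n})$ to $\Ord(v^{4n-2})$.
Repeating this step with the new Lagrangian moves them to the orders
$10,18,34,\ldots$, and defines a Lagrangian
${\cal L}_{\rm eff}(\bm r',\bm v')$ to all orders.

Two steps suffice through $\Ord(v^{10})$. Since
$\ddot{\bm f}=\bm f[v^2]+\bm f[\ddot r]$, at $\Ord(v^6)$ we have
$\Lambda-\bar\Lambda=-\tfrac54\bm f[E]\,
(\ddot{\bm f}+\overline{\ddot{\bm f}})$. The matrix $\partial_if_j$ is
symmetric, so the leading term of $\bar{\bm Z}$ is
$\bm z=-\tfrac52\bm f[\ddot f]$. The second step only replaces $\bm Z$ with
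$\bm z$ in Eq.~(\ref{shift}). Expanding $\bar\Lambda$ and dropping the
primes we obtain the main explicit result:

\thm{Through $\Ord(v^{10})$ the slow motion is described by the Lagrangian
with ${\cal L}_{\rm eff}^{(2n)}=\Lambda^{(2n)}$ for $n\le3$ and
\begin{equation}
\begin{split}
{\cal L}_{\rm eff}^{(8)}&=\Lambda^{(8)}-\bm z\Feff^{(4)}\,,\\
{\cal L}_{\rm eff}^{(10)}&=\Lambda^{(10)}+\Delta\Lambda^{(8)}
-\bm z\Feff^{(6)}
-\tfrac54\big(\bm f[{\cal F}^{(4)}_{\rm eff}]\big)^2
+\tfrac12\dot{\bm z}^2-\tfrac12V_2[z^2]\,.
\end{split}
\label{Leff}
\end{equation}
Here every dot, including those in the amplitudes, stands for
$D_0=\bm v\bm\partial-(\bm\partial V_2)\,\partial/\partial\bm v$, and
$\Delta\Lambda^{(8)}$ is the first-order change of $\Lambda^{(8)}$ under
$D_0\to D_0-\Feff^{(4)}\partial/\partial\bm v$.}

\noindent
The two lower-order forces which enter here follow from
Eq.~(\ref{slow}). With the same meaning of the dot,
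\begin{align}
\Feff^{(4)}&=\tfrac14\bm g[f^2]
+\bm f\big[\tfrac12b_1+\tfrac14fa_2+\tfrac1{16}f^3\big]\,,\nonumber\\
\Feff^{(6)}&=\bm g\big[\tfrac12fb_1+P_3\big]
+\bm f\big[\tfrac12e_1+\tfrac14(fc_2+a_1b_2+a_2b_1+a_2b_3)
+\tfrac1{16}f^2(3b_1+b_3)+Q_3\big]
+\tfrac32\bm f\big[f[{\cal F}^{(4)}_{\rm eff}]\big]\,,
\label{F46}
\end{align}
where the last term is due to the correction to the acceleration in
$\bm b_1$. We keep the result in this nested form. Expanding it into
monomials in $\bm v$ and the field gradients requires only differentiation.

\medskip\noindent
{\bf 5.} {\it Accuracy.} Let $V_g=\varepsilon^2U$ and $V_f=\varepsilon W$
with fixed smooth $U$ and $W$. Let $\bm r'(t)$ solve the equation of
motion of ${\cal L}_{\rm eff}$ truncated after $\Ord(v^{2N})$, and suppose
that $(\bm r',\bm v'/\varepsilon)$ stays in a fixed compact set for
$0\le t\le t_0/\varepsilon$. For small $\varepsilon$ this equation gives
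$D^k\bm r'=\Ord(\varepsilon^k)$, so the formal power counting becomes a
uniform estimate.

Let $\bm R_N(t)$ be $\bm r+\bm\xi$ expressed through $\bm r'$ and truncated
after $\Ord(v^{2N+1})$. By the chain rule the Euler--Lagrange expressions
for $\bm r'$ and $\bm r$ are related by a differential operator
$1+\Ord(v^4)$, which can be inverted order by order. Hence $\bm R_N$
satisfies Eqs.~(\ref{fast},\,\ref{slow}), and so Eq.~(\ref{eom}), up to
$\Ord(\varepsilon^{2N+2})$. In terms of
$\bm p=\dot{\bm R}/\varepsilon+\bm\partial W\sin t$, Eq.~(\ref{eom}) reads
\begin{equation}
\dot R_i=\varepsilon(p_i-\partial_iW\sin t)\,,\qquad
\dot p_i=\varepsilon\big(-\partial_iU
+(p_j-\partial_jW\sin t)\,\partial_i\partial_jW\sin t\big)\,.
\end{equation}
On compact sets this system has a Lipschitz constant $\Ord(\varepsilon)$,
and $\bm R_N$ solves it with a defect $\Ord(\varepsilon^{2N+1})$. By
Gronwall's inequality the exact solution with the same initial position
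and velocity as $\bm R_N$ obeys
\begin{equation}
|\bm R(t)-\bm R_N(t)|\le C\varepsilon^{2N}\,,\qquad
0\le t\le t_0/\varepsilon\,,
\label{error}
\end{equation}
with $C$ independent of $\varepsilon$. Thus Eq.~(\ref{Leff}) improves the
error bound from $\Ord(\varepsilon^6)$ at NNLO to $\Ord(\varepsilon^{10})$,
provided the map from $\bm r'$ to $\bm R$ is taken to the corresponding
order from steps 1 and 4.

The full series is in general only asymptotic. Already the tree with two
vertices contributes $-\frac14\sum_k(2k+1)(D^k\bm f)^2$, which diverges on
a straight path if $\bm f$ has a singularity at a finite complex point of
that line. The comparison with \cite{BP} and the checks of the new orders
are collected in Appendix~\ref{app:B}.

\section{Dynamical stabilization}
\label{sec:stab}

If the drive vanishes at a static equilibrium, the transition curves of a
one-dimensional system are those of the Mathieu equation \cite{BP}. For
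the other systems that work gives a formal series only. Let us show that
the static part of Eq.~(\ref{tree}) describes them exactly in a finite
range of parameters.

Suppose that everywhere, and for all $j\ge0$,
\begin{equation}
\|\partial^j\bm g\|+\|\partial^j\bm f\|\le\kappa\,j!\,,\qquad\kappa<1\,,
\label{bound}
\end{equation}
where the norms are those of multilinear maps. We use the classical
variational reduction of a periodic problem to finite dimension
\cite{AZ}. For constant $\bm r$ and $\bm\xi=\bm\xi(\tau)$, the functional
${\cal A}$ is the action per unit time of the loop $\bm r+\bm\xi$. Its
critical points are the $2\pi$-periodic solutions of Eq.~(\ref{eom}). By
Wirtinger's inequality its second variation in $\bm\xi$ is at least
$(1-\kappa)\av{(\partial_\tau\delta\bm\xi)^2}$. So for each $\bm r$ it has
a unique critical point in $\bm\xi$, a nondegenerate minimum, and we define
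\begin{equation}
{\cal V}(\bm r)=-\min_{\bm\xi}{\cal A}(\bm r,\bm\xi)\,.
\end{equation}
The periodic solutions correspond to the critical points of ${\cal V}$.
The matrix $-\partial_i\partial_j{\cal V}$ is the Schur complement of the
invertible $\bm\xi\bm\xi$ block in the second variation of ${\cal A}$. Its
kernel is therefore isomorphic to the space of $2\pi$-periodic solutions
of the linearized equation of motion.

Now replace $\Phi$ with $s\Phi$. By the analytic implicit function theorem
${\cal V}$ is real-analytic in $s$ for $|s|\kappa<1$. By step 3 its Taylor
series is $-\Lambda$ on a constant path, up to an irrelevant additive
constant. The coefficient of $s^n$ is the sum of the trees with $n$
vertices, which we estimate as follows. All $|n_e|\ge1$, and a contraction
along a tree is bounded by the product of the norms. A sum over trees with
the weights $1/|\Aut\,T|$ equals $1/n!$ times the sum over labeled trees.
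There are $(n-2)!/\prod_ij_i!$ labeled trees with the vertex degrees
$j_i+1$, where $\sum_ij_i=n-2$. For $n\ge2$ the coefficient is thus
bounded by
\begin{equation}
\frac{\kappa^n}{n(n-1)}\binom{2n-3}{n-1}\le\frac{(4\kappa)^n}{n(n-1)}\,.
\end{equation}
If Eq.~(\ref{bound}) holds without the factorial, the bound becomes
$\kappa^nn^{n-2}/n!$. This establishes the theorem:

\thm{Under condition (\ref{bound}) the $2\pi$-periodic orbits are in
one-to-one correspondence with the critical points of ${\cal V}$. An orbit
has a unit Floquet multiplier if and only if
$\det\partial_i\partial_j{\cal V}=0$ at that point. The static part of
$-\Lambda$ converges absolutely to ${\cal V}$ for $\kappa\le1/4$, and for
$\kappa\le1/e$ if the condition holds without the factorial.}

\noindent
For a pendulum with $g=\delta\sin\theta$ and
$f=\epsilon\sin(\theta+\theta_0)$, {\it i.e.} for any direction of the
pivot oscillation, ${\cal V}$ exists for $|\delta|+|\epsilon|<1$ and the
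series converges for $|\delta|+|\epsilon|\le1/e$. We do not claim that
these domains are optimal. Through $\Ord(v^{10})$, ${\cal V}$ is obtained
from Eqs.~(\ref{L246}--\ref{L10}) by dropping all the time derivatives, so
that only the cosine amplitudes survive.

As a test take $g=\delta r$, $f=\epsilon r$, which has the transition
curves of the vertically driven pendulum. Then
\begin{align}
{\cal V}''&=\delta+\frac{\epsilon^2}2
+\Big(\frac{\delta\epsilon^2}2+\frac{\epsilon^4}{32}\Big)
+\Big(\frac{\delta^2\epsilon^2}2+\frac{9\delta\epsilon^4}{128}
+\frac{5\epsilon^6}{2304}\Big)\nonumber\\
&\quad+\Big(\frac{\delta^3\epsilon^2}2+\frac{57\delta^2\epsilon^4}{512}
+\frac{307\delta\epsilon^6}{41472}+\frac{401\epsilon^8}{2654208}\Big)
+\ldots\,,
\end{align}
and at $\delta=-\epsilon^2/2$ the next term is
$2097893\,\epsilon^{10}/132710400$. The condition ${\cal V}''=0$ gives
\begin{equation}
-\delta=\frac{\epsilon^2}{2}-\frac{7\epsilon^4}{32}
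+\frac{29\epsilon^6}{144}-\frac{68687\epsilon^8}{294912}
+\frac{123707\epsilon^{10}}{409600}+\Ord(\epsilon^{12})\,.
\end{equation}
This agrees with $\delta=a_0(2\epsilon)/4$, where $a_0$ is the tabulated
Mathieu characteristic value \cite{Wolfram}.

For the horizontal drive, $f=\epsilon\cos\theta$, the nonlinear terms do
contribute. The point $\theta=0$ is critical by symmetry. Put
$\delta=\epsilon^2(1/2+\lambda)$. Through $\Ord(\theta^2)$, and omitting the
overall powers of $\epsilon$, the amplitudes are
\begin{align}
&a_2=-\frac\theta8\,,\quad
b_1=\frac18+\lambda+\Big(\frac18-\lambda\Big)\theta^2\,,\quad
b_3=-\frac1{72}+\frac{\theta^2}{36}\,,\quad
c_2=-\Big(\frac7{288}+\frac{7\lambda}{32}\Big)\theta\,,\quad
c_4=\frac{17\theta}{4608}\,,\nonumber\\
&e_1=-\frac{37}{576}+\frac{205\theta^2}{2304}\,,\quad
9e_3=-\frac5{128}+\frac{67\theta^2}{3072}\,,\quad
25e_5=\frac7{1152}-\frac{263\theta^2}{9216}\,,
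\end{align}
where the second line is taken at $\lambda=0$. On the transition curve
$\lambda=\Ord(\epsilon^2)$, and to the required accuracy
\begin{equation}
\frac{{\cal V}''(0)}{2\epsilon^2}=\frac\lambda2
-\Big(\frac3{64}+\frac{3\lambda}8\Big)\epsilon^2
+\Big(\frac{47}{2304}+\frac{15\lambda}{256}-\frac{\lambda^2}2\Big)\epsilon^4
+\Big(\frac{139}{1769472}+\frac{2575\lambda}{27648}\Big)\epsilon^6
-\frac{371081}{88473600}\epsilon^8\,.
\end{equation}
The last coefficient is $-(12351728+3712775+1747385)/4246732800$, where
the three terms come from the squares of $e_k$, from $P_5$, and from $Q_5$.
The pitchfork bifurcation of the downward position therefore occurs at
\begin{equation}
\delta=\frac{\epsilon^2}2+\frac{3\epsilon^4}{32}+\frac{17\epsilon^6}{576}
+\frac{9725\epsilon^8}{884736}+\frac{398137\epsilon^{10}}{88473600}
+\Ord(\epsilon^{12})\,.
\label{horiz}
\end{equation}
The first three terms were found in \cite{BP}. The two new ones are
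confirmed by harmonic balance in Appendix~\ref{app:B}. Since
${\cal V}''(0)=\delta+\ldots$ is analytic near $\delta=\epsilon=0$, the
series (\ref{horiz}) has a nonzero radius of convergence.

\section{Configuration space with curvature}

Step 3 also applies when the kinetic energy is defined by a Riemannian
metric. We write the position as $Q=\exp_q\bm\xi$ with $\av{\bm\xi}=0$, so
that $q$ is the center of mass of the fast loop \cite{Karcher}. For small
loops this change of variables is invertible, and the averaged action is
again stationary in $\bm\xi$. The expansion is the covariant one familiar
from sigma models \cite{AFM}. The potentials expand as before, with
symmetrized covariant derivatives in the square brackets. The velocity
$\dot Q$ is the value at $s=1$ of the Jacobi field along
$\exp_q(s\bm\xi)$ with the initial value $\bm v=\dot q$ and the initial
derivative $\bm w=(\partial_\tau+D)\bm\xi$, where $D$ is now covariant. One
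iteration of the Jacobi equation gives, in a parallel frame,
$\dot Q=\bm v+\bm w-{\cal R}(\bm v/2+\bm w/6,\bm\xi)\bm\xi+\Ord(v^4)$. Hence
\begin{equation}
\tfrac12\dot Q^2=\tfrac12(\bm v+\bm w)^2-\tfrac12{\cal R}(v,\xi,\xi,v)
-\tfrac23{\cal R}(v,\xi,\xi,w)-\tfrac16{\cal R}(w,\xi,\xi,w)+\Ord(v^5)\,,
\end{equation}
where the sign of the Riemann tensor is fixed by
${\cal R}(x,y,y,x)=\bm x^2\bm y^2-(\bm x\bm y)^2$ on the unit sphere.

The curvature terms are $\Ord(v^4)$ and shift $\bm\xi$ by $\Ord(v^3)$. By
stationarity they enter at NLO only through their value on
$\bm\xi=\bm f\cos\tau$, $\bm w=-\bm f\sin\tau$. These vectors are parallel,
so only the first curvature term survives:
\begin{equation}
{\cal L}^{(4)}_{\rm eff}=-\tfrac34(\nabla_v\bm f)^2
-\tfrac14{\cal R}(v,f,f,v)-\tfrac1{64}(\nabla_f\bm f)^2
-\tfrac14V_g[f^2]-\tfrac1{16}V_f[f^3]\,.
\label{curved}
\end{equation}
Thus the covariant version of the flat-space result is incomplete. A
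positive curvature further reduces the effective mass for the motion
transverse to the drive.

As a check take the metric $d\theta^2+h^2(\theta)d\phi^2$ and potentials
which depend on $\theta$ only. At a fixed momentum $p=h^2\dot\phi$ the
problem is one-dimensional, with $p^2/(2h^2)$ added to $V_g$. According to
Eq.~(\ref{L246}) this adds $-f^2(3h'^2-hh'')\dot\phi^2/4$ to
$\Lambda^{(4)}$. Since the Gaussian curvature is $-h''/h$, this agrees with
the first two terms of Eq.~(\ref{curved}).

For the spherical pendulum with the horizontal drive, $V_f=\epsilon x$ and
$V_g=-\delta\cos\theta$, where $x=\sin\theta\cos\phi$. The Hessian of a
linear function on the unit sphere is minus the function times the metric,
and Eq.~(\ref{curved}) gives
\begin{equation}
{\cal L}^{(4)}_{\rm eff}=-\frac{\epsilon^2}4\big((1+2x^2)\bm v^2-\dot x^2\big)
-\frac{\delta\epsilon^2}4(1-x^2)\cos\theta
+\frac{\epsilon^4}{64}(1-x^2)(4-5x^2)\,.
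\end{equation}

\section{Summary}

We have found the effective action of a particle in a rapidly oscillating
potential at every order of the high-frequency expansion, in any
dimension. The corresponding Lagrangian of position and velocity has been
given through $\Ord(1/\omega^{10})$, two orders beyond the previous general
result, with a bound on the error of the trajectories. The static part of
the expansion converges and yields exact transition curves, including those
of systems which do not reduce to the Mathieu equation. On a curved
configuration space the Riemann tensor appears in the next-to-leading
order. The analysis assumes potential forces and a single driving harmonic,
and does not cover the oscillating magnetic fields considered in \cite{BP}.

\appendix

\section{$\Ord(v^5)$ amplitudes and $\Ord(v^{10})$ polynomials}
\label{app:A}

Eq.~(\ref{rec}) for $m=5$, with $X_3=\xi_3+\xi_1\xi_2+\xi_1^3/6$ and
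$X_4=\xi_4+\xi_1\xi_3+\xi_2^2/2+\xi_1^2\xi_2/2+\xi_1^4/24$, gives
\begin{align}
\bm e_1&=2\dot{\bm c}_1+\ddot{\bm b}_1
+\bm g\Big[b_1+\frac{fa_2}2+\frac{f^3}8\Big]
+\bm f\Big[\frac{c_2}2+\frac{f(3b_1+b_3)}4+\frac{a_1^2+2a_2^2}8
+\frac{f^2a_2}4+\frac{5f^4}{192}\Big],\nonumber\\
4\bm e_2&=-4\dot{\bm c}_2+\ddot{\bm b}_2+\bm g\Big[b_2+\frac{fa_1}2\Big]
+\bm f\Big[\frac{c_1+c_3}2+\frac{fb_2}2+\frac{f^2a_1}8\Big],\nonumber\\
9\bm e_3&=6\dot{\bm c}_3+\ddot{\bm b}_3
+\bm g\Big[b_3+\frac{fa_2}2+\frac{f^3}{24}\Big]
+\bm f\Big[\frac{c_2+c_4}2+\frac{f(b_1+2b_3)}4+\frac{a_2^2-a_1^2}8
+\frac{3f^2a_2}{16}+\frac{5f^4}{384}\Big],\nonumber\\
16\bm e_4&=-8\dot{\bm c}_4
+\bm f\Big[\frac{c_3}2+\frac{fb_2}4+\frac{a_1a_2}4+\frac{f^2a_1}{16}\Big],
\nonumber\\
25\bm e_5&=\bm f\Big[\frac{c_4}2+\frac{fb_3}4+\frac{a_2^2}8
+\frac{f^2a_2}{16}+\frac{f^4}{384}\Big].
\end{align}
The polynomials $P_5$ and $Q_5$ are sums over the 15 partitions of 8 and
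the 18 partitions of 9 into parts not exceeding 4. A partition with $l_m$
parts equal to $m$ contributes the average of $\prod_m\xi_m^{l_m}/l_m!$,
with an extra $\cos\tau$ in the case of $Q_5$. With one fraction for each
partition,
\begin{align}
P_5&=\frac{c_1^2+c_2^2+c_3^2+c_4^2}4
+\frac{f\big(b_1c_2+b_2(c_1+c_3)+b_3(c_2+c_4)\big)}4
+\frac{a_2^2c_4-a_1^2c_2+2a_1a_2(c_3-c_1)}8\nonumber\\
&\quad+\frac{f^2\big(a_1(c_1+c_3)+a_2(2c_2+c_4)\big)}{16}
+\frac{f^4(4c_2+c_4)}{384}
+\frac{2a_1b_2(b_1-b_3)+a_2b_1(b_1+2b_3)}8\nonumber\\
&\quad+\frac{f^2(3b_1^2+2b_2^2+2b_3^2+2b_1b_3)}{32}
+\frac{f\big(a_1^2(b_1-b_3)+a_2^2(2b_1+b_3)\big)}{16}
+\frac{f^3(2a_1b_2+4a_2b_1+3a_2b_3)}{96}\nonumber\\
&\quad+\frac{f^5(2b_1+b_3)}{768}+\frac{a_1^4+4a_1^2a_2^2+a_2^4}{64}
+\frac{f^2a_2^3}{64}+\frac{f^4(2a_1^2+7a_2^2)}{1536}
+\frac{f^6a_2}{3072}+\frac{f^8}{147456}\,,\\[2mm]
Q_5&=\frac{f(c_1^2+2c_2^2+2c_3^2+2c_4^2+2c_1c_3+2c_2c_4)}{16}\nonumber\\
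&\quad+\frac{a_1\big(b_1(c_1+c_3)-b_2c_4-b_3c_1\big)
+a_2\big(b_1(2c_2+c_4)+b_2c_3+b_3(c_2+c_4)\big)}8\nonumber\\
&\quad+\frac{f^2\big(b_1(4c_2+c_4)+b_2(2c_1+3c_3)+3b_3(c_2+c_4)\big)}{32}
+\frac{f\big(2a_1a_2c_3-a_1^2c_4+a_2^2(3c_2+2c_4)\big)}{32}\nonumber\\
&\quad+\frac{f^3\big(a_1(2c_1+3c_3)+a_2(7c_2+4c_4)\big)}{192}
+\frac{f^5(5c_2+2c_4)}{2560}
+\frac{b_1^3+b_1^2b_3+2b_1b_2^2+2b_1b_3^2-b_2^2b_3}{16}\nonumber\\
&\quad+\frac{f\big(2a_1b_2(2b_1-b_3)
+a_2(4b_1^2+b_2^2+2b_3^2+6b_1b_3)\big)}{32}
+\frac{f^3(10b_1^2+5b_2^2+6b_3^2+10b_1b_3)}{384}\nonumber\\
&\quad+\frac{2a_1^3b_2+3a_1^2a_2b_3+3a_1a_2^2b_2+3a_2^3(b_1+b_3)}{96}
+\frac{f^2\big(a_1^2(2b_1-b_3)+2a_1a_2b_2+a_2^2(7b_1+5b_3)\big)}{128}
\nonumber\\
&\quad+\frac{f^4(5a_1b_2+15a_2b_1+11a_2b_3)}{1536}
+\frac{7f^6(5b_1+3b_3)}{92160}
+\frac{f(a_1^4+3a_1^2a_2^2+3a_2^4)}{384}\nonumber\\
&\quad+\frac{f^3a_2(a_1^2+4a_2^2)}{768}
+\frac{f^5(5a_1^2+26a_2^2)}{30720}+\frac{f^7a_2}{23040}
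+\frac{f^9}{1474560}\,.
\end{align}

\section{Checks of the result}
\label{app:B}

{\it Known orders.} The term $\Lambda^{(4)}$ coincides with
Eqs.~(14,\,15) of \cite{BP}. At $\Ord(v^6)$ our variable $\bm r'$ differs
from the one used there. In one dimension the only term of $\Lambda^{(6)}$
with the acceleration is
\begin{equation}
-\tfrac54\ddot f^2\simeq\tfrac5{12}(2f'f'''-f''^2)v^4
-\tfrac52(f'^2V_2')'v^2+\tfrac54f'^2V_2'^2
-\tfrac54f'^2(\ddot r+V_2')^2\,.
\end{equation}
The last term is quadratic in the leading equation of motion and does not
affect the motion at this order. Without it $\Lambda^{(6)}$ reproduces all
the NNLO coefficients in Eqs.~(21,\,22) of \cite{BP}.

{\it Derivative terms.} Eqs.~(\ref{L8},\,\ref{L10}) can be tested against
individual trees of Eq.~(\ref{tree}). For $f=\epsilon r$, $g=0$ and
$r=\cos\nu t$, the chain of four vertices contributes to the mean of
$\Lambda$, in units of the mean of $r^2$,
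\begin{equation}
-\frac{\epsilon^4}{32}\sum_\pm\frac1{(1\pm\nu)^4(2\pm\nu)^2}
=\ldots-\frac{1037}{1024}\epsilon^4\nu^4
-\frac{11535}{4096}\epsilon^4\nu^6-\ldots\,.
\end{equation}
Eqs.~(\ref{L8},\,\ref{L10}) give the same two coefficients.

For a nonlinear test take the star of four $f$-vertices. Let its outer
vertices depend on time as $e^{\mu t}$ and its central one as
$ue^{-3\mu t}$, so that total derivatives vanish. Eq.~(\ref{tree}) gives
\begin{equation}
-\frac u{16}\,\frac{1-\mu^2}{(1+\mu^2)^4}
=-\frac u{16}\big(1-5\mu^2+14\mu^4-30\mu^6+\ldots\big)\,.
\end{equation}
At $t=0$ the relevant amplitudes, through the first order in $u$, are
$a_1=-2\mu$, $b_1=-3\mu^2+3u/8$, $c_1=4\mu^3+\mu u/4$ and
$e_1=5\mu^4-15\mu^2u/8$. The terms of Eqs.~(\ref{L8},\,\ref{L10}) linear in
$u$ are then $(9-8-15)u\mu^4/16$ and $(-8+75-37)u\mu^6/16$, as required.

{\it Horizontal pendulum.} Eq.~(\ref{horiz}) can be derived without the
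effective theory. The symmetric periodic solution of
$\ddot\theta+\delta\sin\theta+\epsilon\cos\theta\cos t=0$ is
$\theta=x\cos t+x_3\cos3t+x_5\cos5t+\ldots$. Its perturbations obey
$\ddot y+hy=0$ with
\begin{equation}
h=\delta\cos\theta-\epsilon\sin\theta\cos t
=h_0+h_2\cos2t+h_4\cos4t+\ldots\,.
\end{equation}
Substituting $y=1+y_2\cos2t+y_4\cos4t+\ldots$ and eliminating $y_k$ gives
the condition for a periodic perturbation,
\begin{equation}
h_0+\frac{h_2^2}8-\frac{7h_2^4}{2048}+\frac{3h_2^2h_4}{128}
+\frac{h_4^2}{32}=\Ord(x^{12})\,.
\end{equation}
Solving it together with the harmonics of the pendulum equation we find
\begin{align}
x_3&=-\frac{x^3}{72}+\frac{x^5}{1152}-\frac{49x^7}{345600}+\ldots\,,\qquad
x_5=\frac{7x^5}{28800}+\ldots\,,\nonumber\\
h_2&=-\frac{x^2}2+\frac{x^4}{36}-\frac{x^6}{192}+\frac{53x^8}{64800}
+\ldots\,,\qquad h_4=\frac{x^4}{36}-\frac{61x^6}{28800}+\ldots\,,\nonumber\\
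\epsilon&=x-\frac{x^3}8+\frac{5x^5}{288}-\frac{269x^7}{82944}
+\frac{1397x^9}{2457600}+\ldots\,,\nonumber\\
\delta&=\frac{x^2}2-\frac{x^4}{32}+\frac{x^6}{128}
-\frac{3337x^8}{2654208}+\frac{20729x^{10}}{88473600}+\ldots\,.
\end{align}
Eliminating $x$ reproduces all five coefficients of Eq.~(\ref{horiz}).

\end{document}
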